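\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\hR}{{\mathbb R}^n_+}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Singular gradients near boundary]{Oscillating layers and singular
gradients near boundary for the Stokes and Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Kang proved that, for each $p>1$, the Stokes and Navier-Stokes
equations with the no-slip condition have bounded very weak solutions whose
gradients are not in $L^p$ near a flat boundary. We give an elementary proof.
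One explicit series of oscillating boundary layers solves both systems and works
for all $p>1$, and its gradient is bounded from below by reading off a single
Fourier coefficient. With a different choice of coefficients we also obtain the
case $p=1$, which Chang and Kang left open.

\medskip
\noindent 2020 {\em Mathematics Subject Classification.} Primary 35Q30,
secondary 35B65, 42A55.

\noindent {\em Keywords and phrases.} Stokes equations, Navier-Stokes equations,
boundary regularity, shear flow, lacunary series.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $B_r^+=\{x=(x',x_n)\in\R^n: |x|<r,\ x_n>0\}$. This note is about
the Stokes equations
\begin{equation}\label{SS}
u_t-\Delta u+\na P=0,\qquad \dv u=0\qquad\text{in } B_2^+\times(0,4)
\end{equation}
and the Navier-Stokes equations
\begin{equation}\label{NS}
u_t-\Delta u+(u\cdot\na)u+\na P=0,\qquad \dv u=0\qquad\text{in } B_2^+\times(0,4),
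\end{equation}
for a fluid that adheres to the flat wall:
\begin{equation}\label{BC}
u=0\qquad\text{on } (B_2\cap\{x_n=0\})\times(0,4).
\end{equation}
Nothing is assumed on the pressure $P$ or on the rest of the boundary. We write
$Q_r^+=B_r^+\times(1-r^2,1)$.

A bounded solution of the heat equation that vanishes on the wall is smooth up to
the wall. Kang \cite{K} discovered that this fails for \eqref{SS}: the normal
derivative of a bounded weak solution can be unbounded. Seregin and
\v{S}ver\'ak \cite{SS} obtained the same behavior from a shear flow driven by a
time-dependent pressure gradient, which solves \eqref{SS} and \eqref{NS} at once.
For later developments, including the failure of Caccioppoli's inequality at the
boundary, see \cite{CK20,KLLT,KM}.

Chang and Kang \cite[Theorem 1.1]{CK} then showed that, for each $1<p<\infty$,
either system has a very weak solution that is bounded in $Q_1^+$ while
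$\na u\notin L^p(Q_{1/2}^+)$. They use pointwise estimates for the Poisson kernel
of the Stokes system, a trace theorem in anisotropic spaces, and a bounded
function of time that lies outside $\dot B^{\frac12-\frac1{2p}}_{pp}(\R)$. A
perturbation argument is needed for \eqref{NS}. The simplest approach known to us,
and the closest to ours, is that of Chen, Liang and Tsai \cite{CLT}. They construct
a shear flow for the Navier boundary condition and point out that their proof also
gives the theorem of Chang and Kang (see \cite[Theorem 1.4]{CLT} and the comment
after it). Shear flows remove the Stokes kernel and the perturbation argument. The
tool for $L^p$ blow-up in \cite{CLT} is still a Besov estimate for a heat
potential, which is proved there by Littlewood-Paley theory.

Our first purpose is to prove the theorem of Chang and Kang by a direct
computation. We obtain it in the following form, in which one solution serves for
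both systems and for all exponents. Very weak solutions are defined in
Section~\ref{prelim}.

\begin{theo}\label{thm1}
There is a vector field $u$, continuous up to the boundary, which is a very weak
solution of both \eqref{SS} and \eqref{NS} with the boundary condition
\eqref{BC}, and which satisfies
\[
\|u\|_{L^\infty(Q_1^+)}<\infty,\qquad
\|\na u\|_{L^p(Q_{1/2}^+)}=\infty\quad\text{for every } 1<p<\infty .
\]
\end{theo}

Apart from a smooth term that makes the initial value zero, the solution is
\[
\sum_{k=1}^\infty\frac1{k^2}
\Big(\sin(2\lambda_k^2t)-e^{-\lambda_kx_n}\sin(2\lambda_k^2t-\lambda_kx_n)\Big)e_1,
\qquad \lambda_k=\sqrt\pi\,2^k .
\]
Each term is the classical oscillating layer of Stokes \cite{St}. The $k$-th term
has a gradient of size $2^kk^{-2}$ in a strip of width $2^{-k}$. The other terms
cannot cancel it, because they have different frequencies in time. The proof
therefore needs no Besov spaces, trace theorem or multiplier estimate.

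Our second purpose is to answer the question, raised in \cite[Remark 1.3]{CK},
whether $p=1$ is possible. We are not aware of an earlier answer.

\begin{theo}\label{thm2}
There is a vector field $u$, continuous up to the boundary, which is a very weak
solution of both \eqref{SS} and \eqref{NS} with the boundary condition
\eqref{BC}, and which satisfies
\[
\|u\|_{L^\infty(Q_1^+)}<\infty,\qquad \|\na u\|_{L^1(Q_{1/2}^+)}=\infty .
\]
\end{theo}

\begin{rem}
The use of shear flows comes from \cite{SS} and \cite{CLT}. For
Theorem~\ref{thm2} we also borrow the complex Riesz products with which Salem and
Zygmund \cite{SZ} proved Banach's theorem on lacunary Fourier coefficients. What
we need about them is proved below. Theorem~\ref{thm2} is a parabolic counterpart
of the classical fact that the derivative of a bounded analytic function in the
disc need not be integrable (see Rudin \cite{R}).
\end{rem}

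\begin{rem}
Both solutions are defined and bounded in the whole half-space for all $t\ge0$,
with zero initial and boundary values. Like the shear flows of \cite{SS,CLT}, and
unlike the Stokes flow of \cite{CK}, they do not decay in space. Decay is not part
of \cite[Theorem 1.1]{CK}, which is a local statement.
\end{rem}

In Section~\ref{prelim} we recall the notion of solution and check that sums of
oscillating layers give solutions. Theorem~\ref{thm1} is proved in
Section~\ref{proof1}. Section~\ref{proof2} contains the additional argument for
Theorem~\ref{thm2}.

\section{Preliminaries}\label{prelim}

We write $y$ for the normal variable $x_n$, and we put $e_1=(1,0,\dots,0)$ and
$I=(\frac34,1)$. The following is the definition of \cite[Section 2]{CK}, for
bounded fields and zero data.

\begin{defin}\label{def}
A bounded vector field $u$ on $\hR\times(0,\infty)$ is a \emph{very weak
solution} of the Stokes equations, with zero initial and boundary values, if
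\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\hR}u\cdot(\Phi_t+\Delta\Phi)\,dx\,dt=0,
\qquad \int_{\hR}u(x,t)\cdot\na\Psi(x)\,dx=0\quad(t>0)
\end{equation}
for all divergence-free $\Phi\in C^2_c(\overline{\hR}\times[0,\infty))$ and all
$\Psi\in C^1_c(\overline{\hR})$ that vanish on $\{x_n=0\}$. For the Navier-Stokes
equations, $(u\otimes u):\na\Phi$ is added to the first integrand.
\end{defin}

Restricting such a solution to $B_2^+\times(0,4)$ gives a very weak solution of
\eqref{SS} or \eqref{NS} with \eqref{BC}.

For $\om>0$ and $\lambda=\sqrt{\om/2}$, the oscillating layer of frequency $\om$ is
\[
S_\om(y,t)=\sin\om t-e^{-\lambda y}\sin(\om t-\lambda y),\qquad y\ge0,\ t\in\R .
\]
It satisfies $|S_\om|\le2$ and $S_\om(0,t)=0$. Differentiation gives
\begin{equation}\label{layer}
(\pa_t-\pa_y^2)S_\om=\om\cos\om t,\qquad
\pa_yS_\om=\sqrt\om\,e^{-\lambda y}\sin\Big(\om t-\lambda y+\frac\pi4\Big).
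\end{equation}

\begin{lemm}\label{lemma}
Let $V$ be a uniform limit on $[0,\infty)\times\R$ of finite real linear
combinations of the functions $S_\om$, and suppose that $V_y$ exists and is
continuous for $y>0$. Then there is a bounded continuous field $u$ on
$\overline{\hR}\times[0,\infty)$ which is a very weak solution of both systems,
and which has the following property for every $1\le p<\infty$:
\[
\text{if}\quad \int_0^{1/4}\!\!\int_I|V_y|^p\,dt\,dy=\infty,
\quad\text{then}\quad \|\na u\|_{L^p(Q_{1/2}^+)}=\infty .
\]
\end{lemm}

\begin{proof}
The function $V$ is bounded and continuous, and $V(0,t)=0$. Let $Z(y,t)$ be the
convolution of the heat kernel on $\R$ with the odd extension of $V(\cdot,0)$.
Then $Z$ is bounded and continuous for $t\ge0$. For $t>0$ it is a smooth solution
of the heat equation, with $Z(0,t)=0$ and $|Z_y|\le t^{-1/2}\sup|V|$. We set
\[
v=V-Z,\qquad u(x,t)=v(x_n,t)\,e_1 ,
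\]
so that $v(y,0)=v(0,t)=0$.

Let $\Phi$ be as in Definition~\ref{def}. Since $\Phi_1=\dv(x_1\Phi)$, we have
$\int_{\hR}\Phi_1\,dx=0$ at each time. If $h$ is $S_\om$ or $Z$, then $h(0,t)=0$
and $h_t-h_{yy}$ is a function $f(t)$ of time alone. Integrating by parts, we get
for $\tau>0$
\begin{multline*}
\int_\tau^\infty\!\!\int_{\hR}h(x_n,t)\,(\pa_t+\Delta)\Phi_1\,dx\,dt
+\int_{\hR}h(x_n,\tau)\,\Phi_1(x,\tau)\,dx\\
=-\int_\tau^\infty f(t)\int_{\hR}\Phi_1\,dx\,dt=0 .
\end{multline*}
The left side is linear in $h$ and continuous under uniform convergence, so it
also vanishes for $h=v$. Letting $\tau\to0$ gives the first identity in
\eqref{weak}. Next, $u\cdot\na\Psi=\pa_{x_1}(v\Psi)$ and
$(u\otimes u):\na\Phi=\pa_{x_1}(v^2\Phi_1)$ have integral zero. Hence $u$ solves
both systems.

Finally, $Q_{1/2}^+$ contains $\{|x'|<\frac14\}\times(0,\frac14)\times I$. On this
set $\pa_{x_n}u_1=V_y-Z_y$ and $Z_y$ is bounded, which gives the last assertion.
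\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

Let $\om_k=2\pi\,4^k$ and
\[
V=\sum_{k=1}^\infty k^{-2}S_{\om_k}.
\]
The series converges uniformly. By \eqref{layer}, the series of $y$-derivatives
converges uniformly on $\{y\ge\delta\}$ for each $\delta>0$. Thus
Lemma~\ref{lemma} applies.

Since $|I|=\frac14$, the functions $e^{i\om t}$ with $\om\in8\pi\mathbb Z$ are
orthogonal on $I$. All the $\om_k$ belong to $8\pi\mathbb Z$. So when we integrate
$V_y\,e^{-i\om_kt}$ over $I$, only the $k$-th term remains, and \eqref{layer} gives
\begin{equation}\label{key}
\int_I|V_y|\,dt\ \ge\ \Big|\int_IV_y\,e^{-i\om_kt}\,dt\Big|
=\frac1{k^2}\cdot\frac{\sqrt{\om_k}}8\,e^{-\sqrt\pi\,2^ky}
\ \ge\ c_0\,\frac{2^k}{k^2}
\qquad\text{for } 0<y\le2^{-k},
\end{equation}
where $c_0=\frac18\sqrt{2\pi}\,e^{-\sqrt\pi}$. By H\"older's inequality on $I$,
for every $k\ge2$,
\[
\int_0^{1/4}\!\!\int_I|V_y|^p\,dt\,dy
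\ \ge\ \int_0^{2^{-k}}\!\Big(\int_I|V_y|\,dt\Big)^pdy
\ \ge\ c_0^p\,\frac{2^{k(p-1)}}{k^{2p}} .
\]
If $p>1$, the right side tends to infinity with $k$. The theorem follows from
Lemma~\ref{lemma}. \qed

\section{Proof of Theorem \ref{thm2}}\label{proof2}

For $p=1$ we add up the contributions of all the strips $2^{-k-1}<y<2^{-k}$. This
requires coefficients of $S_{\om_k}$ that are not summable. To keep $V$ bounded we
insert further frequencies, which do not affect the computation \eqref{key}.

\medskip\noindent\emph{Step 1. Riesz products.} For $N\ge1$ let
\[
R_N(t)=\im\prod_{j=1}^N\Big(1+\frac i{\sqrt N}\sin\om_jt\Big).
\]
Then $|R_N|\le(1+\frac1N)^{N/2}<2$. Also $R_N$ is a real, odd trigonometric
polynomial of period $\frac14$. Hence it is a finite sum
\[
R_N(t)=\sum_{\om\in8\pi\mathbb N}b_N(\om)\sin\om t,
\qquad |b_N(\om)|=8\Big|\int_IR_N\sin\om t\,dt\Big|\le4 .
\]
We claim that
\begin{equation}\label{coef}
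b_N(\om_k)=N^{-1/2}\quad\text{if } k\le N,\qquad b_N(\om_k)=0\quad\text{if } k>N .
\end{equation}
Indeed, expanding the product into exponentials gives the frequencies
$\sum_j\epsilon_j\om_j$ with $\epsilon_j\in\{-1,0,1\}$. A finite sum
$\sum_j\delta_j4^j$ with integers $|\delta_j|\le2$ vanishes only if all $\delta_j$
do, since the first nonzero $\delta_j$ would have to be divisible by $4$. Therefore
the frequencies $\pm\om_k$ come only from the term $iN^{-1/2}\sin\om_kt$ when
$k\le N$, and they do not occur when $k>N$. This proves \eqref{coef}.

\medskip\noindent\emph{Step 2. A uniform bound.} Put
$V_N=\sum_\om b_N(\om)S_\om$ and $W=R_N-V_N$. The function $W$ solves the heat
equation and is periodic in $t$. It equals $R_N$ at $y=0$, and it tends to zero
uniformly as $y\to\infty$. For $\varepsilon>0$ we have
$(\pa_t-\pa_y^2)(\pm W+\varepsilon y^2)<0$. So the maximum of
$\pm W+\varepsilon y^2$ over $[0,L]\times\R$, which exists by periodicity, is
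attained at $y=0$ or $y=L$. Letting $\varepsilon\to0$ and then $L\to\infty$, we
obtain $|W|\le2$. Together with \eqref{layer}, this gives
\[
|V_N|\le4,\qquad
|\pa_yV_N|\le4\sum_{\om\in8\pi\mathbb N}\sqrt\om\,e^{-\delta\sqrt{\om/2}}<\infty
\quad\text{for } y\ge\delta>0 .
\]
Both bounds are independent of $N$.

\medskip\noindent\emph{Step 3. Conclusion.} Let
\[
V=\sum_{N=1}^\infty N^{-3/2}V_N .
\]
By Step 2 the series converges uniformly, and the series of $y$-derivatives
converges uniformly on each set $\{y\ge\delta\}$. Thus Lemma~\ref{lemma} applies.
By \eqref{coef}, the total coefficient of $S_{\om_k}$ in $V$ is
\[
a_k=\sum_{N\ge k}N^{-2}\ge\frac1k .
\]
All other frequencies lie in $8\pi\mathbb N$, so their contributions to $V_y$ are
orthogonal to $e^{i\om_kt}$ on $I$. Hence \eqref{key} holds with $a_k$ in place of
$k^{-2}$, and
\[
\int_0^{1/4}\!\!\int_I|V_y|\,dt\,dy
=\sum_{k=2}^\infty\int_{2^{-k-1}}^{2^{-k}}\!\int_I|V_y|\,dt\,dy
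\ \ge\ \frac{c_0}2\sum_{k=2}^\infty\frac1k=\infty .
\]
The theorem follows from Lemma~\ref{lemma} with $p=1$. \qed

\end{document}
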